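\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\End}{\mathrm{End}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{pf}[1][Proof]{\begin{trivlist}\item[\hskip\labelsep{\bfseries #1:}]}{\hfill$\blacksquare$\end{trivlist}}

\begin{document}

\title{On the Hodge Conjecture for products of surfaces of small geometric genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a criterion for a surface with $p_g=1$ that moves in a net on a threefold to be isogenous, through an algebraic cycle, to a K3 surface. It follows that all surfaces with $p_g=1$, $q\le 1$ and $K^2\le 2+q$ are isogenous to K3 surfaces in this sense. For the regular ones we deduce the Hodge conjecture for all powers when $\End_{hg}T(S)$ is a CM field. We also prove the Hodge conjecture for arbitrary products in which each factor either has $\chi(\cO_S)\le 0$ and $q\le 3$, or is one of the above surfaces with $\dim T(S)\le 5$.
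\end{abstract}

\setcounter{section}{-1}
\section{Notation and preliminaries}

We work over $\C$. Surfaces are smooth, connected and projective unless we say otherwise. A surface with rational double points (RDPs) stands for its resolution, and $K^2$ always refers to the minimal model. Cohomology and cycles have rational coefficients unless indicated, and Tate twists are omitted. A linear map between subspaces of cohomology groups is \emph{algebraic} if an algebraic correspondence induces it. We write $Hg$ for the Hodge group, $\mathrm U$ for the hyperbolic plane and $E_8$ for the negative definite $E_8$ lattice. A \emph{root} is a lattice vector of square $-2$.

Let $T(S)$ be the orthogonal complement of $NS(S)_\Q$ in $H^2(S)$. It is a birational invariant, and it is an irreducible Hodge structure if $p_g(S)=1$. A weight two polarised variation of Hodge structure has a \emph{transcendental part} $\TT$, the orthogonal complement of the classes that are of type $(1,1)$ at a very general point. The monodromy on the latter classes is finite.

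A \textbf{K3 partner} of $S$ is a projective K3 surface $X$ together with an \emph{algebraic} Hodge isometry $T(S)\to T(X)$. (The term is adapted from \cite{CPe}.) The following standard argument will be used repeatedly.

\begin{lemma}\label{spec}
Let $\cS\to B$ be a flat projective family of surfaces with $p_g=1$ and at most RDPs, over an irreducible variety. If the very general fibre has a K3 partner, then every fibre has one.
\end{lemma}

\begin{pf}
Fix $0\in B$. We may assume that $B$ is a smooth curve. Polarised K3 surfaces $X$ with a cycle on some $S_b\times X$ are parametrised by countably many varieties. Hence, after shrinking and a finite base change, there are a projective family of K3 surfaces $\cX$ over $B\setminus\{0\}$ and a relative cycle embedding $\TT$ isometrically in the second cohomology of its fibres. The monodromy of $\cS$ at $0$ is finite, and therefore so is that of $\cX$.

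After a further base change, $\cS$ has a simultaneous resolution over a disc about $0$, and $\cX$ has a smooth bimeromorphic model over this disc \cite{PP}. The central fibre $X_0$ is a K3 surface, and it is projective because it carries a line bundle of positive square. The specialised cycle embeds $\TT_0$ in $H^2(X_0)$ by a Hodge isometry, which takes $T(S_0)$ onto $T(X_0)$.
\end{pf}

\section{Introduction}

Ram\'on Mar\'\i\ \cite{RM} proved the Hodge conjecture for products of surfaces with $p_g=1$, $q=2$, and for powers of a K3 surface whose field $\End_{hg}T(X)$ is CM. The second result rests on the algebraicity of Hodge isometries between K3 surfaces, announced by Mukai and proved by Buskin \cite{Bus}. In this article we extend both results.

A surface with $p_g=1$ has $q\le2$. When $q\le 1$, Morrison \cite{Mo1} attached to it a K3 surface with the same transcendental Hodge structure, and the Hodge conjecture predicts a cycle relating the two. Correspondences with K3 surfaces are known when there is a K3 quotient, as for Todorov surfaces \cite{Mo2,Lat}. They were recently constructed explicitly for elliptic surfaces with a section and $p_g=q=1$ \cite{EE}. Our main step produces such cycles without any explicit description of the K3 surface.

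\begin{theorem}\label{A}
A surface $S$ with $p_g=1$ and $q\le 1$ has a K3 partner in each of the following cases.
\begin{enumerate}
\item[(a)] $K^2\le 2+q$.
\item[(b)] $q=0$, $K^2=3$, and $\mathrm{Pic}(S)$ has an element of order $3$.
\item[(c)] $S$ is a smooth hyperplane section of a projective threefold $Y$ with $H^2(\cO_Y)=0$ and at most terminal cyclic quotient singularities.
\item[(d)] $q=1$, and $S$ belongs to a linear system of dimension at least $2$ on a smooth projective threefold with $h^{2,0}=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{B}
The Hodge conjecture holds for $S_1\times\cdots\times S_m$ if each $S_i$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $\chi(\cO_{S_i})\le 0$ and $q(S_i)\le 3$.
\item[(b)] $S_i$ is as in Theorem \ref{A} and $\dim T(S_i)\le 5$.
\end{enumerate}
\end{theorem}

Condition (a) covers the surfaces of \cite{RM} and all surfaces with $p_g=2$, $q=3$.

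\begin{theorem}\label{C}
Let $S$ and $S'$ be as in Theorem \ref{A}, and let $E=\End_{hg}T(S)$.
\begin{enumerate}
\item[(a)] Every Hodge isometry $T(S)\to T(S')$ is algebraic.
\item[(b)] Suppose that $E$ is a CM field. If $q(S)=1$, suppose also that $\mathrm{Alb}(S)$ does not have complex multiplication by a subfield of $E$. Then the Hodge conjecture holds for all powers of $S$.
\end{enumerate}
\end{theorem}

The idea behind Theorem \ref{A} is as follows. The Torelli theorem turns a net of surfaces with $p_g=1$ into a family of K3 surfaces over an open subset of $\PP^2$. Over a general line this family is a threefold with $h^{3,0}=0$, and we show that it is uniruled. Its third cohomology therefore comes from curves, where the Lefschetz $(1,1)$ theorem applies. Turning the line about a point then recovers the fibre over that point. This last step is a form of Radon inversion \cite{Bry}; Beilinson \cite{Bei} relates the Radon transform to the Hodge conjecture in a different way. Most of the families to which we apply the method also occur in Moonen's work on the Tate conjecture for divisors \cite{Moo}.

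Theorem \ref{B} depends on three recent results: Markman's theorem on Weil fourfolds \cite{Mar}, Floccari's Kuga--Satake correspondences \cite{Flo}, and the Hodge conjecture for CM abelian varieties, proved in the preprint \cite{CM} (see also \cite{HTS}). The last was applied to powers of a single abelian variety in \cite{Pow}. Theorem \ref{A} uses none of these three results, and Theorem \ref{C} uses them only when $q=1$ and $\dim T(S)=4$.

We do not obtain the Hodge conjecture for all products of surfaces with $p_g=1$. Our construction says nothing about rigid surfaces. Moreover the conjecture remains open for products of K3 surfaces: the proof announced in \cite{K3} has been withdrawn, and we make no use of it.

\section{Surfaces $S$ with $p_g=1$ moving in a net}

An isometry of a lattice is of \emph{Weyl type} if it is a product, possibly empty, of reflections in roots that span a negative definite sublattice. The monodromy of a smoothing of RDPs is of Weyl type. In this section we prove the following criterion.

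\begin{theorem}\label{net}
Let $Y$ be a smooth projective threefold with $h^{2,0}(Y)=0$, and let $\Pi$ be a linear system on $Y$ of dimension at least $2$. Suppose that its general member is irreducible, and has a minimal model $S^{\min}$ with $p_g=1$ that satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $q=1$, and $S^{\min}$ is of general type, or is elliptic with a section defined over the function field of $\Pi$.
\item[(b)] $q=0$, $S^{\min}$ is of general type, and along a general line in $\Pi$ the local monodromies on $H^2(S^{\min},\Z)/\mathrm{torsion}$ are of Weyl type, with at most one exception.
\end{enumerate}
Then a very general member of $\Pi$ has a K3 partner.
\end{theorem}

We replace $\Pi$ by a general plane in it, and blow up $Y$ so that $\Pi\cong\PP^2$ has no base points. Let $\cS\subset Y\times\Pi$ be the universal member. We denote by $U\subset\Pi$ a dense open set, to be shrunk as needed, over which $\cS$ and the family of minimal models are smooth. Let $\TT$ be the transcendental part of their second cohomology. Note that
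\begin{equation}\label{h30}
h^{3,0}(Y)=0 .
\end{equation}
Indeed, otherwise $h^0(K_Y+S)\ge h^0(K_Y)+2$ for $S\in\Pi$, and adjunction gives $p_g(S)\ge 2$.

\subsection{The family of K3 surfaces}

We first place $\TT$ in an even unimodular lattice. Suppose that $S^{\min}$ is of general type. Add to $H^2(S^{\min},\Z)/\mathrm{torsion}$ constant orthogonal classes $e_1,\dots,e_{K^2-1}$ of type $(1,1)$ and square $-1$. The vector $k=K+\sum e_i$ is characteristic and monodromy invariant, and $k^2=1$. So $k^\perp$ is even and unimodular. Noether's formula gives $b_2=22-8q-K^2$, and hence $k^\perp$ has signature $(2,18-8q)$. In the elliptic case we use instead the orthogonal complement of the fibre and the section. It is even and unimodular of signature $(2,10)$.

If $q=1$, we add a constant summand $E_8$ of type $(1,1)$. In all cases we obtain an integral variation $\LL$ on $U$, with fibre $\mathrm U^2\oplus E_8^2$ and transcendental part $\TT$.

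\begin{lemma}\label{family}
After shrinking $U$, there is a smooth projective family of elliptic K3 surfaces with a section over $U$ whose transcendental part is isometric to $\TT$, as a variation of Hodge structure. In case (a) these surfaces have a fibre of type $II^*$ defined over $\C(U)$.
\end{lemma}

\begin{pf}
Regard $\mathrm U\oplus\LL$ as a variation on the K3 lattice, with $\mathrm U$ spanned by $f,o$, where $f^2=0$, $f\cdot o=1$ and $o^2=-2$. The roots of $\LL$ that are of type $(1,1)$ at a very general point form a finite root system $R$, stable under monodromy. They are exactly the $(1,1)$ roots of $\mathrm U\oplus\LL$ orthogonal to $o+3f$.

Fix a basis of $R$. Replace each monodromy operator $\gamma$ by the unique $w\gamma$, with $w$ in the Weyl group $W(R)$, that preserves this basis. This is again a representation. The period map is still equivariant, and $\TT$ is unchanged.

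Let $\varrho$ be the sum of the positive roots. For $N\gg0$ the invariant class $N(o+3f)-\varrho$ is orthogonal to no $(1,1)$ root at a very general point. By Borel's algebraicity theorem we may shrink $U$ so that this holds everywhere, and so that $R$ is everywhere the set of $(1,1)$ roots of $\LL$. The Torelli theorem and the surjectivity of the period map \cite{Huy} now give a marked family on the universal cover of $U$ in which this class is ample. The family descends to $U$, and it is algebraic by Borel's theorem. The classes $f$ and $o$ are a fibre and a section, and the reducible fibres correspond to the components of $R$. In case (a) the constant summand $E_8$ is such a component.
\end{pf}

Let $\cX\to\Pi$ be a smooth projective compactification of this family. For a general line $\ell\subset\Pi$, let $Y_\ell\subset\cS$ and $Y'_\ell\subset\cX$ be its inverse images. They are smooth threefolds, and $Y_\ell$ is the blow-up of $Y$ along the base curve of the pencil $\ell$.

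Write $j$ for the inclusion of $\ell^\circ=\ell\cap U$ in $\ell$. By the decomposition theorem \cite{Sai}, $H^1(\ell,j_*\TT)$ is a Hodge summand of both $H^3(Y_\ell)$ and $H^3(Y'_\ell)$. It contains all holomorphic $3$-forms, since $\TT$ contains the holomorphic $2$-forms of the fibres. So (\ref{h30}) gives
\begin{equation}\label{h30'}
h^{3,0}(Y'_\ell)=0 .
\end{equation}

\subsection{$Y'_\ell$ is uniruled}

Write $\psi:Y'\to\ell$ for $Y'_\ell\to\ell$. Equation (\ref{h30'}) does not by itself exclude pluricanonical forms coming from multiple fibres. This is where conditions (a) and (b) are needed.

Call a point of $\ell$ \emph{good} if, over a disc about it, there are a section $\Omega$ of $\psi_*\omega_{Y'}$ and a normal bimeromorphic model of $Y'$ on which $\Omega$ has order zero along some component of the central fibre. Below, $t$ is a local coordinate centred at the point considered.

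\begin{lemma}\label{gooda}
In case (a) every point of $\ell$ is good.
\end{lemma}

\begin{pf}
Put the fibre of type $II^*$ at $s=\infty$. Over $\C(t)$ the K3 surface has an equation $y^2=x^3+a(s)x+b(s)$ with $\deg a\le4$ and $\deg b=7$. As $6$ and $7$ are coprime, we can make $b$ monic by scaling the variables, and we can then remove its $s^6$ term. We obtain the familiar unfolding of the $E_{12}$ singularity (compare \cite{Loo}):
\begin{equation}\label{e12}
y^2=x^3+x\sum_{i=0}^4a_is^i+s^7+\sum_{i=0}^5b_is^i .
\end{equation}
This is homogeneous if $s,x,y,a_i,b_i$ have weights $6$, $14$, $21$, $28-6i$, $42-6i$.

We claim that for complex $a_i,b_i$, not all zero, the projective Weierstrass surface (\ref{e12}) is log canonical. It has an $E_8$ point over $\infty$. A singularity over $s=c$ that is not an RDP forces $a=\alpha(s-c)^4$ and $b=(s-c)^6(s+6c)$, with $(\alpha,c)\ne(0,0)$. The cubic $x^3+\alpha x+7c$ then has no triple root, so the singularity is simple elliptic or a cusp. This proves the claim.

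Our coefficients lie in $\C(t)$. They are not all zero, because the general fibre is a K3 surface. Let $\nu$ be the minimum, over the coefficients, of the order at $t=0$ divided by the weight. Scaling by a power of $t$, we may assume that $0\le\nu<1$. Then (\ref{e12}) defines a normal model over the disc, and
$$\Omega=dt\wedge ds\wedge dx/y$$
has order zero along its central fibre. It remains to show that $\Omega$ is regular on $Y'$.

Put $t=\tau^n$, where $e=n\nu$ is an integer, and $(s,x,y)=(\tau^{6e}s',\tau^{14e}x',\tau^{21e}y')$. The new coefficients are regular at $\tau=0$ and do not all vanish there. So the new central fibre is log canonical, while the nearby fibres have only RDPs. By inversion of adjunction \cite{Kaw} the new total space has canonical singularities. Hence $\Omega'=d\tau\wedge ds'\wedge dx'/y'$, which generates its dualising sheaf, is regular on a resolution. The pull-back of $\Omega$ is $n\tau^{n-1-e}\Omega'$, which is regular because $e\le n-1$. A meromorphic form of top degree that becomes regular on a proper generically finite cover is itself regular.
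\end{pf}

\begin{lemma}\label{goodb}
In case (b), a point with local monodromy $\gamma$ of Weyl type is good.
\end{lemma}

\begin{pf}
The order $n$ of $\gamma$ is finite. So after the base change $t=\tau^n$ the period map of $\LL$ extends over $\tau=0$, with some value $p_0$ in the period domain $\mathbb D$. The line $p_0$ is stable under $\gamma$. It is fixed pointwise, because the image of $\gamma-1$ is negative definite. Also $\gamma$ fixes $k$. In a finite reflection group, the pointwise stabiliser of a subspace is generated by the reflections it contains. Thus $\gamma$ lies in the Weyl group $W_0$ of the roots of $\LL$ orthogonal to $p_0$. The period map therefore descends to a holomorphic map from the $t$-disc $\Delta$ to the germ $(\mathbb D,p_0)/W_0$.

Let $X_0$ be the elliptic K3 surface with period $p_0$, and let $\overline X_0$ be its Weierstrass model. The germ $(\mathbb D,p_0)$ is the base of the universal deformation of $X_0$ with its fibration and section. By the theory of simultaneous resolution \cite{BW,BR}, the Weierstrass models of the fibres descend to a flat deformation of $\overline X_0$ over $(\mathbb D,p_0)/W_0$. Here the identification of the fibres over $p$ and $wp$ acts on cohomology by $w$, up to the Weyl group of the roots orthogonal to $p$. Pull this deformation back to $\mathcal W\to\Delta$.

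Over the punctured disc, $\mathcal W$ and the Weierstrass model of $Y'$ have the same periods and, modulo $W(R)$, the same monodromy. By the Torelli theorem there is a unique isomorphism between them that respects the markings modulo $W(R)$. It is meromorphic at $t=0$, since isomorphisms of polarised K3 surfaces are parametrised by a quasi-finite part of a relative Hilbert scheme.

The fibres of $\mathcal W$ have only RDPs and trivial dualising sheaf. So $\mathcal W$ has canonical singularities and trivial dualising sheaf, and a generator of that sheaf is the required $\Omega$.
\end{pf}

\begin{prop}\label{unir}
For general $\ell$ the threefold $Y'_\ell$ is uniruled. Consequently there is an injective algebraic map $H^3(Y'_\ell)\to H^1(C)$ for some smooth projective curve $C$, not necessarily connected.
\end{prop}

\begin{pf}
By (\ref{h30'}) the line bundle $\psi_*\omega_{Y'}$ on $\ell\cong\PP^1$ has degree at most $-1$. For $m\ge1$ consider the inclusion of line bundles
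$$(\psi_*\omega_{Y'})^{\otimes m}\subset\psi_*(\omega_{Y'}^{\otimes m}).$$
At a good point it is an equality, because $t^{-1}\Omega^m$ has a pole. At any point the cokernel has length at most $m-1$: if $\Omega$ is a local generator and $t^{-m}\Omega^m$ were regular, then $t^{-1}\Omega$ would be regular. By Lemmas \ref{gooda} and \ref{goodb} at most one point is not good. Therefore
$$\deg\psi_*(\omega_{Y'}^{\otimes m})\le -m+(m-1)<0 .$$
All plurigenera of $Y'$ vanish, so $Y'$ is uniruled by the theorems of Mori and Miyaoka \cite{Mori,Miy}.

Thus $Y'$ is dominated by a threefold obtained from some $\Sigma\times\PP^1$ by blowing up points and smooth curves $C_i$. The third cohomology of that threefold is $H^3(\Sigma)\oplus H^1(\Sigma)\oplus\bigoplus H^1(C_i)$. Each summand is an algebraic quotient of the $H^1$ of a curve. Hence so is $H^3(Y')$, and we take the transpose.
\end{pf}

\subsection{$T(S)\simeq T(X)$}

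\begin{pf}[Proof of Theorem \ref{net}]
Fix a very general point $b\in U$, and let $S$ and $X$ be the fibres of $\cS$ and $\cX$ over $b$. Lemma \ref{family} identifies both $T(S)$ and $T(X)$ with $T=\TT_b$. We show that the resulting isometry $\theta:T(S)\to T(X)$ is algebraic.

\medskip\noindent\emph{Step 1. For every line $\ell$ through $b$ we have $H^0(\ell^\circ,\TT)=0$.}

The family $\cS|_{\ell^\circ}$ is birational to $Y$. So $H^2$ of a smooth compactification of it is of type $(1,1)$. By the global invariant cycle theorem \cite[4.1.1]{Del}, the same holds for the $\pi_1(\ell^\circ)$-invariants in $H^2(S)$. These therefore meet $T$ trivially.

\medskip
Let $\Gamma$ be a connected affine curve, \'etale over the pencil of lines through $b$, and write $\ell_u$ for the line given by $u\in\Gamma$. We shall freely replace $\Gamma$ by a finite \'etale cover of a dense open subset. Let
$$p:P=\{(u,t):t\in\ell_u\}\longrightarrow\Gamma,\qquad \sigma(u)=(u,b),$$
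and let $j:P^\circ\to P$ be the inclusion of the inverse image of $U$. We may assume that $P\setminus P^\circ$ is \'etale over $\Gamma$. Then $\cH=R^1p_*j_*\TT$ is a polarisable variation of Hodge structure. By Step 1 and duality the other direct images vanish. So the section $\sigma$ has a Gysin map
$$\sigma_*:T\longrightarrow H^2(P,j_*\TT)=H^1(\Gamma,\cH).$$

\noindent\emph{Step 2. The map $\sigma_*$ is injective, for every choice of $\Gamma$.}

On the blow-up of $U$ at $b$, the section $\sigma$ is the exceptional curve. There $\sigma^*\sigma_*=-1$, so $\sigma_*$ is injective. When we remove finitely many fibres $\ell_u^\circ$, the kernel of the restriction map on $H^2(\,\cdot\,,\TT)$ is a quotient of $\bigoplus H^0(\ell_u^\circ,\TT)$, which is zero by Step 1. Pull-back to a finite \'etale cover is also injective. So for $\alpha\ne0$ the class $\sigma_*\alpha$ is nonzero even on $P^\circ$.

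\medskip\noindent\emph{Step 3. Both families compute $\sigma_*$.}

We may assume that $g:\cY=\cS\times_\Pi P\to\Gamma$ and $g':\cY'=\cX\times_\Pi P\to\Gamma$ are smooth. Their fibres are $Y_{\ell_u}$ and $Y'_{\ell_u}$. The inverse images of $\sigma$ are divisors
$$i:S\times\Gamma\to\cY,\qquad i':X\times\Gamma\to\cY'.$$
By the decomposition theorem for Hodge modules \cite{Sai}, $j_*\TT[-2]$ is a direct summand of the direct images on $P$ of both $\Q_\cY$ and $\Q_{\cY'}$. Choose projections onto it that induce the orthogonal projection on the second cohomology of the smooth fibres. They give surjective morphisms of variations
$$\rho:R^3g_*\Q\to\cH,\qquad\rho':R^3g'_*\Q\to\cH .$$

Let $\alpha\in T$, and pull it back to $S\times\Gamma$. By Step 1, $\alpha$ is orthogonal to the image of $H^2(Y_{\ell_u})$ in $H^2(S)$. So $i_*\alpha\in H^4(\cY)$ vanishes on the fibres of $g$. As $\Gamma$ is an affine curve, $i_*\alpha$ lies in the subgroup $H^1(\Gamma,R^3g_*\Q)$ of $H^4(\cY)$. Likewise $i'_*\alpha\in H^1(\Gamma,R^3g'_*\Q)$.

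These two classes come from cohomology with supports over $\sigma$. By the Thom isomorphism, the chosen projections send both of them to $\alpha\in T=H^2_\sigma(P,j_*\TT)$. Therefore
\begin{equation}\label{key}
\rho(i_*\alpha)=\sigma_*\alpha=\rho'(i'_*\alpha)\qquad\text{in }H^1(\Gamma,\cH).
\end{equation}

\noindent\emph{Step 4. Passage to curves.}

Spread out Proposition \ref{unir}. After changing $\Gamma$, we obtain a smooth projective family of curves $c:\cC\to\Gamma$ and a relative correspondence that induces an injection $R^3g'_*\Q\to R^1c_*\Q$. By semisimplicity there is an injective morphism $\iota:\cH\to R^1c_*\Q$, and $\iota\rho'$ extends to an endomorphism of the variation $R^1c_*\Q$. A morphism between the first cohomology variations of two families of curves is a rational multiple of a homomorphism of their Jacobians \cite[4.4.3]{Del}. So, after changing $\Gamma$, it is induced by a relative divisor. Hence $\iota\rho'$ is induced by a cycle $z'$ on $\cY'\times_\Gamma\cC$.

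On the other side, $\cY$ is the blow-up of $Y\times\Gamma$ along the family $c_0:\cC_0\to\Gamma$ of base curves, which we may assume smooth. So
$$R^3g_*\Q=H^3(Y)\oplus R^1c_{0*}\Q ,$$
and the second projection $\mathrm{pr}$ is induced by a relative correspondence. As before, $\iota\rho\circ\mathrm{pr}$ is induced by a cycle $z$ on $\cY\times_\Gamma\cC$. The first component of $i_*\alpha$ is its push-forward to $Y\times\Gamma$. This vanishes, because $H^4(Y)$ is of type $(2,2)$ and so the Gysin map $T\to H^4(Y)$ is zero. Now (\ref{key}) gives
\begin{equation}\label{same}
z_*i_*\alpha=\iota(\sigma_*\alpha)=z'_*i'_*\alpha\qquad\text{in }H^1(\Gamma,R^1c_*\Q)\subset H^2(\cC).
\end{equation}
As $\iota$ is split, Step 2 shows that this class is nonzero when $\alpha\ne0$.

\medskip\noindent\emph{Step 5. Conclusion.}

Let $\overline\cC$ be a smooth projective compactification of the surface $\cC$. Restrict $z$ to $S\times\cC$ and $z'$ to $X\times\cC$, and take closures. We obtain algebraic maps $\beta:T(S)\to H^2(\overline\cC)$ and $\beta':T(X)\to H^2(\overline\cC)$. The kernel of $H^2(\overline\cC)\to H^2(\cC)$ is spanned by divisor classes, so it receives no nonzero Hodge morphism from $T$. Hence (\ref{same}) gives $\beta=\beta'\theta$, and $\beta'$ is injective.

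The algebraic endomorphism $\varepsilon={}^t\beta'\circ\beta'$ of $T(X)$ is nonzero, since $\int\beta'\omega\wedge\overline{\beta'\omega}>0$ for $0\ne\omega\in H^{2,0}(X)$. It is therefore invertible, and $\varepsilon^{-1}$ is a polynomial in $\varepsilon$. So $\theta=\varepsilon^{-1}\circ{}^t\beta'\circ\beta$ is algebraic.
\end{pf}

\section{Surfaces $S$ with $p_g=1$, $K^2\le 2+q$}

In this section we prove Theorem \ref{A}. When $Y$ is singular, we apply Theorem \ref{net} to a resolution. By Lemma \ref{spec} it is always enough to treat a very general member of each family.

\subsection{The case $K^2=0$}\label{k0}

Here $S$ is birational to a K3 surface or is elliptic. For any non-ruled elliptic surface $S$, the Jacobian fibration $J$ has the same $p_g$ and $q$. A multisection of degree $d$ gives a rational map $\varphi:S\dashrightarrow J$ of degree $d^2$. Hence
\begin{equation}\label{jac}
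d^{-1}\varphi^*:T(J)\longrightarrow T(S)
\end{equation}
is an algebraic isometry. It is onto because its image contains $H^{2,0}(S)$.

If $p_g=1$ and $q=0$, then $J$ is a K3 surface. If $p_g=q=1$, then $J$ has a Weierstrass model over an elliptic curve, with fundamental line bundle $L$ of degree one. The surfaces
$$\lambda(y^2z-x^3)=axz^2+bz^3,\qquad a\in H^0(L^4),\quad b\in H^0(L^6),$$
form a linear system of dimension $10$ on a $\PP^2$-bundle over this curve. Theorem \ref{net}(a) applies, and gives a new proof of the existence of the correspondence found in \cite{EE}.

From now on we may assume that $S$ is of general type. In particular, Theorem \ref{A}(d) follows from Theorem \ref{net}(a).

\subsection{The case $q=1$, $K^2=2,3$}

An irregular surface of general type with $p_g=1$ has $K^2\ge2$. If $K^2\le3$, the Albanese fibration $S\to B$ has genus $2$, or else it has genus $3$ and $K^2=3$ \cite{CC,CP}.

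In genus $3$, the canonical model of $S$ is a divisor in the $\PP^2$-bundle $B^{(3)}=\PP(V)$, where $V$ has rank $3$ and degree $1$. It is cut out by a section of $\mathrm{Sym}^4V\otimes L^{-1}$ with $\deg L=1$ \cite{CC}. This bundle has degree $20-15=5$. So the linear system has dimension at least $4$, and Theorem \ref{net}(a) applies.

In genus $2$ we use the structure theorem of Catanese and Pignatelli \cite{CP}. The relative canonical model of $S$ is a double cover $z^2=w$ of a conic bundle $Q\to B$. Here $w$ is a section of the rank $7$ bundle
$$\mathcal A=\frac{\mathrm{Sym}^3V_2}{(\det V_1)^2\otimes V_2}\otimes\bigl(\det V_1\otimes\cO_B(\tau)\bigr)^{-2},$$
where $V_1$ has rank $2$ and degree $1$, $V_2$ has rank $3$ and degree $3+\deg\tau$, and $\deg\tau=K^2-2$. The sections $w$ for which the cover has only RDPs form an open set. We compute
$$\deg\mathcal A=10(3+\deg\tau)-(9+\deg\tau)-14(1+\deg\tau)=7-5\deg\tau\ge2 .$$
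So $h^0(\mathcal A)\ge2$. The equations $\lambda z^2=w$ then form a linear system of dimension at least $2$ on a threefold birational to $Q\times\PP^1$. Again Theorem \ref{net}(a) applies.

\subsection{Hyperplane sections, and the case $K^2=1$}\label{hyp}

We prove Theorem \ref{A}(c). If $q=1$ we apply Theorem \ref{net}(a), so let $q=0$. Each singular member of a general pencil of hyperplane sections has just one singular point. This is either a node at a smooth point of $Y$, or a singular point of $Y$.

At a node the monodromy is the reflection in a root. It preserves the orthogonal decomposition of $H^2(S)$ into $H^2(S^{\min})$ and the span of the exceptional classes. So the root lies in one of the two summands, and the action on the first is of Weyl type.

A singular point of $Y$ has type $\frac1r(1,-1,a)$ with $(a,r)=1$, in coordinates $x,y,z$. Let $\mathfrak m$ be its maximal ideal in $Y$. Some hyperplane has local equation $xy+z^r$ modulo $\mathfrak m^2$. On $\C^3$ this function is semi-quasihomogeneous, with Milnor number $r-1$. A general hyperplane through the point therefore has Milnor number $\mu\le r-1$ on $\C^3$. The cyclic group acts freely on the Milnor fibre, so $r$ divides $1+\mu$, and the quotient has Euler number $1$. The quotient also has $b_1=0$, so it is $\Q$-acyclic. Thus the point contributes no monodromy, and Theorem \ref{net}(b) applies.

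\medskip
We apply this to three families. Take coordinates $x,y_1,y_2,z_1,z_2$, let $\zeta\in\mu_d$ act by $(x,\zeta y,\zeta^{-1}z)$, and put
$$Q_1=\PP(1,2,2,3,3),\qquad Q_2=\PP(1,1,1,2,2)/\mu_2,\qquad Q_3=\PP^4/\mu_3 .$$
Let $S$ have $p_g=1$, $q=0$ and $K^2=d\le3$, and suppose that $\mathrm{Pic}(S)$ has an element of order $d$. (For $d=1$ this is no condition.) Then the canonical model of $S$ is cut out in $Q_d$ by two invariant forms, both of degree $6$, $4$ or $3$ according as $d=1$, $2$ or $3$. These are theorems of Catanese \cite{Cat}, Catanese--Debarre \cite{CD} and Murakami \cite{Mur}.

On each coordinate chart the invariant forms of that degree generate the ring of functions, so they embed $Q_d$ in a projective space. Apart from the point $y=z=0$, the singular locus of $Q_d$ consists of the lines $x=y=0$ and $x=z=0$. The transversal types are $\frac1r(1,-1,-1)$ with $r\in\{2,3,4\}$. A general hyperplane section $Y$ of $Q_d$ therefore has terminal cyclic quotient singularities, and $H^2(\cO_Y)=0$. A general $S$ is a smooth hyperplane section of such a $Y$. This settles Theorem \ref{A}(b), the case $K^2=1$, and the case $q=0$, $K^2=2$ with $2$-torsion.

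\subsection{The case $q=0$, $K^2=2$ without torsion}

By \cite{CD}, the moduli space of surfaces with $p_g=1$, $q=0$, $K^2=2$ has two irreducible components, both of dimension $16$. One consists of the surfaces with torsion $\Z/2$ just treated, whose bicanonical image is a quadric cone. For the other component we use a family of octic surfaces that goes back to Enriques (see \cite{CD}). We include the construction, since we need to know the singular members.

\begin{lemma}\label{Ak}
Let $\Pi$ be a base point free linear system on a smooth quasi-projective threefold $Y^\circ$. Suppose that the associated map $\phi$ is generically finite and that $d\phi$ has rank at least $2$ everywhere. Then the members of a general pencil in $\Pi$ have only singularities of type $A_k$.
\end{lemma}

\begin{pf}
Let $n=\dim\Pi$, and let $N\subset Y^\circ\times\Pi$ be the scheme defined by the four equations $s(y)=0$, $ds(y)=0$. As linear conditions on $s$, these have rank $4$ for general $y$ and rank at least $3$ for every $y$. So $\dim N\le n-1$, and all tangent spaces of $N$ have dimension at most $n$.

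A point of $N$ over a general line is thus a general point of a component of dimension $n-1$ that is generically finite over its image. There are finitely many such points, and at each of them $TN\to T\Pi$ has rank at least $n-1$. The kernel of this map is the kernel of the Hessian of $s$ at $y$. So the singularities are isolated and of corank at most one.
\end{pf}

Let $Z\subset\PP^7$ be the del Pezzo surface of degree $7$, and let $\nu:Z\to\PP^3$ be a general projection. Its image is a septic $G=0$ with ordinary singularities along a curve $D$. Locally along $D$, the function $G$ is $uv$, $u^2-wv^2$ or $uvw$. Since $\omega_Z=\cO_Z(-1)$, duality for $\nu$ gives an exact sequence
$$0\longrightarrow\cO_{\PP^3}(-3)\stackrel{G}{\longrightarrow}I_D(4)\longrightarrow\nu_*\cO_Z\longrightarrow0 .$$
So $D$ lies on a unique quartic $F=0$, and $F$ generates the conductor on $Z$. In the three local forms this means, respectively, that
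\begin{equation}\label{local}
F=\alpha_1u+\alpha_2v,\qquad F=\delta u+\alpha_1v,\qquad F=\alpha_1vw+\alpha_2uw+\alpha_3uv,
\end{equation}
where the $\alpha_i$ are units.

Let $\pi:Y=\mathrm{Proj}\bigoplus I_D^{(m)}\to\PP^3$ be the symbolic blow-up, $E$ its exceptional divisor, and $h$ the pull-back of a plane. Away from the triple points, $\pi$ is the blow-up of a smooth curve. At a triple point the algebra is generated by $\xi_1=vw$, $\xi_2=uw$, $\xi_3=uv$ in degree one and $\eta=uvw$ in degree two. The chart $\xi_1\ne0$ is smooth, with $\pi(\eta,v,w)=(\eta vw,v,w)$, and similarly for $\xi_2$ and $\xi_3$. The chart $\eta\ne0$ is $\C^3/\pm1$, with $\pi=(\xi_2\xi_3,\xi_1\xi_3,\xi_1\xi_2)$. Thus $Y$ is singular only at points of type $\frac12(1,1,1)$, and $d\pi$ has rank at least $2$ at every smooth point.

The forms $F$ and $G$ define divisors $\widetilde F\sim4h-E=-K_Y$ and $\widetilde G\sim7h-2E$. These are disjoint by (\ref{local}). Hence the linear system
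$$\Pi:\qquad\lambda F^2+lG=0\qquad(\lambda\in\C,\ l\text{ a linear form})$$
in $|-2K_Y|$ has dimension $4$ and no base points. Outside $\widetilde G$, the map $\pi$ factors through the associated map $\phi$. In particular $-K_Y$ is nef and big.

A general $S\in\Pi$ is smooth and misses $\widetilde G$. So $K_S=-K_Y|_S$ is nef, $2K_S=h|_S$, and $K_S^2=2$. Kawamata--Viehweg vanishing and adjunction give $q(S)=0$ and $p_g(S)=h^0(I_D(4))=1$. As $h^0(2K_S)=4$, the map $\pi|_S$ is the bicanonical map. It is birational onto the octic $F^2+lG=0$.

This octic determines $D$, which is its singular locus, and hence $F$. It determines the plane $l=0$, which cuts out twice the canonical curve, and hence also $lG$. As $\dim\mathrm{Aut}(Z)=4$, the septics depend on $31-4=27$ parameters. So our surfaces have $27+4-15=16$ moduli, and they are dense in the second component.

It remains to check condition (b) of Theorem \ref{net}. A general pencil has one member with $\lambda=0$. The other members miss $\widetilde G$, so by Lemma \ref{Ak} they have only $A_k$ singularities at smooth points of $Y$. A general member through a point $\frac12(1,1,1)$ has quadratic part
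$$(\alpha_1\xi_1+\alpha_2\xi_2+\alpha_3\xi_3)^2+c_1\xi_2\xi_3+c_2\xi_1\xi_3+c_3\xi_1\xi_2$$
with general $c_i$. This is nondegenerate, so as in \S\ref{hyp} the point contributes no monodromy. All local monodromies with $\lambda\ne0$ are therefore of Weyl type. This completes the proof of Theorem \ref{A}.\hfill$\blacksquare$

\section{The Hodge Conjecture for $S_1\times\cdots\times S_m$}

A \emph{Weil fourfold} is an abelian fourfold $A$ with an imaginary quadratic field $M\subset\End^0(A)$ acting on $H^{1,0}(A)$ with multiplicities $(2,2)$. We use the following results.
\begin{enumerate}
\item[(I)] For every Weil fourfold, the subspace $\bigwedge^4_MH^1(A)$ of $H^4(A)$ consists of algebraic classes \cite{Mar}.
\item[(II)] The Hodge conjecture holds for abelian varieties of CM type \cite{CM}.
\item[(III)] If $X$ is a projective K3 surface and $T(X)$ embeds isometrically in $\mathrm U_\Q^3\oplus\langle-m\rangle$ for some $m>0$, then the Kuga--Satake correspondence of $X$ is algebraic \cite{Flo}.
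\end{enumerate}

Say that a Hodge substructure of the cohomology of a variety is \emph{dominated} by a class of varieties if it is spanned by images of their cohomology under algebraic maps. By semisimplicity, its Hodge classes are then sums of images of Hodge classes.

The next proposition extends the result of \cite{RM} on products of abelian surfaces, and follows the same group-theoretic method.

\begin{prop}\label{ab}
The Hodge conjecture holds for every product of abelian varieties of dimension at most $3$ and Weil fourfolds.
\end{prop}

\begin{pf}
Up to isogeny the product is $A_0\times\prod_{j\ge1}A_j^{n_j}$, where $A_0$ is of CM type and the other $A_j$ are simple, pairwise non-isogenous and not of CM type. Each of them has dimension at most $3$ or is a Weil fourfold. Let $\mathfrak g_j$ be the derived Lie algebra of $Hg(A_j)$. By Moonen and Zarhin \cite{MZ1}, \cite[\S2]{MZ2}, it is $\Q$-simple, and the possibilities are as follows.
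\begin{center}
\begin{tabular}{lll}
type & $\mathfrak g_j\otimes\R$ & constituents of $H^1(A_j,\C)$\\ \hline
I, II & $\mathfrak{sl}_2(\R)^e$, $\mathfrak{sp}_4(\R)$ or $\mathfrak{sp}_6(\R)$ & the standard modules of the factors\\
III & $\mathfrak{sl}_2(\R)\times\mathfrak{su}(2)$ & the standard module of $\mathfrak{so}_4$\\
IV & $\mathfrak{su}(2,2)$ or $\mathfrak{su}(2,1)$ & the standard module and its dual
\end{tabular}
\end{center}
(A simple fourfold whose endomorphism algebra is a quartic CM field has multiplicities $(1,1)$ and $(2,0)$, so it is not a Weil fourfold.) The group $Hg(A_j)$ is semisimple except in the case $\mathfrak{su}(2,1)$.

We claim that the derived Lie algebra of the Hodge group of the product is $\prod\mathfrak g_j$. If not, Goursat's lemma gives $i\ne j$ for which the derived algebra $\mathfrak g$ of $Hg(A_i\times A_j)$ is the graph of an isomorphism. By the table, the Hodge structure $\mathrm{Hom}_{\mathfrak g}(H^1(A_i),H^1(A_j))$ is then nonzero. It is of type $(0,0)$. This is clear when the Hodge groups are semisimple. For $\mathfrak{su}(2,1)$ it holds because every constituent contains both types $(1,0)$ and $(0,1)$, so that an isomorphism of constituents cannot shift types. Thus $A_i$ and $A_j$ are isogenous, a contradiction.

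The cohomology of the product is made up of algebraic summands of the spaces $\bigotimes_{j\ge0}H^1(A_j)^{\otimes m_j}$. By the claim, the Hodge classes in such a space lie in
$$H^1(A_0)^{\otimes m_0}\otimes\bigotimes_{j\ge1}I_j,\qquad I_j=\bigl(H^1(A_j)^{\otimes m_j}\bigr)^{\mathfrak g_j}.$$
By (II) it suffices to show that each $I_j$ is dominated by abelian varieties of CM type.

By classical invariant theory, $I_j\otimes\C$ is spanned by permuted tensor products of bilinear invariants and, in types III and IV, of determinants of the constituents. The bilinear invariants are combinations of divisor classes. In type III and for $\mathfrak{su}(2,2)$, the determinants are obtained from $\bigwedge^4_MH^1(A_j)\otimes\C$ by letting $\End^0(A_j)\otimes\C$ act on the tensor factors. By (I) they are combinations of algebraic classes. For $\mathfrak{su}(2,1)$ the determinants span $\bigwedge^3_MH^1(A_j)\otimes\C$, where $M=\End^0(A_j)$. Choose an elliptic curve $B$ with an action of $M$ that makes $A_j\times B$ a Weil fourfold. A nonzero Weil class maps $H^1(B)$ onto $\bigwedge^3_MH^1(A_j)$, and it is algebraic by (I).
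\end{pf}

\begin{pf}[Proof of Theorem \ref{B}]
By Proposition \ref{ab} and the K\"unneth formula, it suffices to show that the cohomology of each factor $S$ is dominated by the abelian varieties of that proposition. The groups $H^1(S)$ and $H^3(S)$ are dominated by $\mathrm{Alb}(S)$, which has dimension at most $3$. So only $T(S)$ remains, and we may assume that $p_g(S)>0$.

In case (a), $S$ is then birational to an abelian surface or is elliptic with $\chi(\cO_S)=0$. In the elliptic case, (\ref{jac}) lets us replace $S$ by its Jacobian. This has no singular fibres, so it is $(C\times E)/\mu_n$, where $E$ is an elliptic curve, $n\in\{1,2,3,4,6\}$, and $C\to B$ is a connected \'etale cyclic cover of degree $n$. The genus $g$ of $B$ is at most $3$. Let $A\subset JC$ be the abelian subvariety on which $\mu_n$ acts through primitive characters. Then $T(S)$ is dominated by $A\times E$. If $n\le2$, then $\dim A\le3$. If $n\ge3$, the field $\Q(\mu_n)$ acts on $H^{1,0}(A)$ with multiplicities $(g-1,g-1)$, by Riemann--Roch. So $\dim A\le2$, or $A$ is a Weil fourfold.

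In case (b), Theorem \ref{A} lets us replace $S$ by a K3 surface $X$. Enlarge $T(X)$ to a rational quadratic space of signature $(2,3)$. By Meyer's theorem this space is $\mathrm U_\Q\oplus\langle c,-m,-m'\rangle$ with $c,m,m'>0$. Hence
$$T(X)\subset V=\mathrm U_\Q^2\oplus\langle-m,-m'\rangle\subset\mathrm U_\Q^3\oplus\langle-m\rangle .$$
By (III), $T(X)$ is dominated by the square of its Kuga--Satake variety. Give the complement of $T(X)$ in $V$ the type $(1,1)$. The Kuga--Satake variety of $V$ is isogenous to a power of that of $T(X)$. By Lombardo \cite{Lom} it is also isogenous to the fourth power of a Weil fourfold.
\end{pf}

\section{The case of powers of a surface}

\begin{pf}[Proof of Theorem \ref{C}]
Let $X$ and $X'$ be K3 partners of $S$ and $S'$. A Hodge isometry $T(X)\to T(X')$ extends to $H^2$ by Witt's theorem, so it is algebraic by \cite{Bus}. The inverse of an algebraic isometry is induced by the transposed cycle. This proves (a).

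For (b), the Hodge conjecture holds for all powers of $X$ by \cite{RM,Bus}. So all Hodge classes in the tensor powers of $T=T(S)$ are algebraic. If $q=0$, the rest of $H^\bullet(S)$ is spanned by algebraic classes, and we are done.

Let $q=1$ and $B=\mathrm{Alb}(S)$. Then $H^1(S)$ and $H^3(S)$ are algebraic images of $H^1(B)$, and the Hodge conjecture holds for the powers of $B$. So we are done if
\begin{equation}\label{split}
Hg(T\oplus H^1(B))=Hg(T)\times Hg(B).
\end{equation}
By Zarhin \cite{Zar}, $Hg(T)$ is the full unitary group of $T$ as a hermitian space over $E$.

Suppose that $B$ has complex multiplication by $M$. If (\ref{split}) fails, the norm one torus of $M$ is isogenous to a quotient of the norm one torus of $E$. The quadratic character of $M$ then occurs in the permutation representation on $\mathrm{Hom}(E,\C)$. This means that $M$ embeds in $E$, which we have excluded.

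Suppose that $B$ has no complex multiplication. If (\ref{split}) fails, $\mathfrak{sl}_2$ is a factor over $\Q$ of the Lie algebra of $Hg(T)$. This forces $[E:\Q]=2$ and $\dim_ET=2$. Then $\dim T=4$, and Theorem \ref{B} applies.
\end{pf}

\end{document}
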